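\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,geometry,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Simp}{Simp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\NF}{N}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fcj}{\overline{J}}
\newcommand{\fcjs}{\overline{\mathcal J}}

\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
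\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Stability assignments as homology classes]{Stability assignments on nodal curves as homology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pagani and Tommasi proved that the smoothable fine compactified Jacobians of a nodal curve are classified by the stability assignments on its dual graph. We give a short, self-contained proof of this theorem and of its version for families.

We regard an assignment as a subcomplex of a cubical complex that has the homotopy type of a torus. A subcomplex that carries the top homology class must project onto the torus, and both directions of the classification follow from this fact and from Kirchhoff's theorem. The proof uses no stability inequalities, no break divisors and no semistable modifications.
\end{abstract}

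\maketitle

\tableofcontents

\section{Introduction}

The Jacobian of a nodal curve $X$ is usually not proper. The standard remedy is to let line bundles degenerate to simple torsion-free sheaves of rank~$1$, whose moduli space was constructed by Altman--Kleiman \cite{AK}. When $X$ is reducible, a family of line bundles has many such limits, and one must choose among them. The classical constructions (for example \cite{OS}, \cite{caporaso}, \cite{esteves}) make this choice by means of a polarization.

Pagani--Tommasi \cite{PT} determined all possible choices. They call a connected, open and proper subspace of the moduli space of simple sheaves a \emph{fine compactified Jacobian}, and they call it \emph{smoothable} if it is the limit of the Jacobians in a regular smoothing of $X$. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem~1.1]{PT}}] \label{mainthm}
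For every nodal curve $X$ and every integer $d$, the maps $\fcj\mapsto\sigma_{\fcj}$ and $\sigma\mapsto\fcj_\sigma$ of Definition~\ref{def:maps} are mutually inverse bijections
\[
\left\{\begin{array}{c}\text{smoothable degree $d$ fine}\\ \text{compactified Jacobians of $X$}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{degree $d$ stability}\\ \text{assignments for $X$}\end{array}\right\}.
\]
\end{theorem}

This is the combination of Corollaries~\ref{cor:forward} and~\ref{cor:backward}. The version for families with smooth generic fiber, also due to \cite{PT}, is Theorem~\ref{thm:families}.

The difficulty in Theorem~\ref{mainthm} is the following. A stability assignment is defined by a condition on all connected spanning \emph{subgraphs} of the dual graph $\Gamma$, whereas the valuative criterion of properness is a condition on $\Gamma$ with varying \emph{edge lengths}. The proofs known to us connect the two through a third notion, the V-stability conditions of Viviani \cite{viviani}. The proof in \cite{PT} uses the comparison theorem \cite[Theorem~1.20]{viviani} in both directions. It also relies on Barmak's lower bound for the number of stable multidegrees, on the classification in genus~$1$ from \cite{PT1}, and on the semistable modifications of Esteves--Pacini \cite{EP}. The later treatment of Fava--Pagani--Viviani \cite{FPV2,FPV3}, which includes compactified Jacobians that are not fine, also goes through V-stability conditions and generalized break divisors.

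We use none of these results. Let $E$ be the set of edges of $\Gamma$, and let $b=b_1(\Gamma)$. The combinatorial types of sheaves on $X$ index the cells of the decomposition of $\R^E/H_1(\Gamma,\Z)$ into unit cubes. This space has the homotopy type of a $b$-dimensional torus. The combinatorial part of the proof consists of three observations.
\begin{enumerate}
\item A stability assignment is a subcomplex that carries the nonzero class of $H_b(-;\Z/2)$, because the facets of its top cells cancel in pairs.
\item The assignment of a smoothable fine compactified Jacobian carries the same class, because it projects homeomorphically to the torus.
\item A subcomplex that carries this class surjects onto the torus under every linear projection.
\end{enumerate}
Each choice of edge lengths defines such a projection, and so does each connected spanning subgraph. Hence (3) gives the existence of representatives in both problems, and uniqueness follows by counting. The rest of the proof is a dictionary between sheaves and cubes, which we establish directly.

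\subsection{Relation to earlier work}
Projecting unit cubes of $\R^E$ to $H_1(\Gamma,\R)$ is an idea of Oda--Seshadri \cite{OS}, who obtain their Namikawa decompositions from a polarization in this way. The link between such tilings and Kirchhoff's theorem appears, for break divisors, in An--Baker--Kuperberg--Shokrieh \cite{ABKS}; see also \cite{CPS}. The pairing of facets in (1) is analogous to the pseudo-manifold criterion for triangulations \cite{DRS}. Crepeau \cite{crepeau} has constructed stability conditions from subdivisions of Lawrence polytopes.

On the geometric side, the description of limits of line bundles by integer parts (Lemma~\ref{lem:limits}) is known from \cite{EP} and Amini--Esteves \cite{AE}. We derive it from Weil divisors on the total space. Lemma~\ref{lem:open} is also known, and its proof uses the presentations of sheaves from \cite{OS}. From \cite{PT} we borrow the argument for Lemma~\ref{lem:strata} and the idea of counting representatives after a ramified base change. What is new, to our knowledge, is the homological argument (1)--(3).

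\section{Notation}

As in \cite{PT}, base schemes are Noetherian and defined over an algebraically closed field $k$. We fix an integer $d$.

A \textbf{nodal curve} $X$ over a field $K\supseteq k$ is always proper and geometrically connected. We write $\Gamma$ for the dual graph of $X_{\overline K}$, with vertex set $V$, edge set $E$ and first Betti number $b$. The component corresponding to $v\in V$ is $X_v$. We identify a spanning subgraph $G\subseteq\Gamma$ with its set of edges, and we write $c(G)$ for the number of its spanning trees.

A \textbf{smoothing} of $X$ is a flat proper family $\cX$ over the spectrum $\Delta$ of a DVR, with special fiber $X$ and smooth generic fiber $\cX_\eta$. It is \textbf{regular} if $\cX$ is a regular scheme.

We call a DVR $R$ \textbf{strict} if it is complete and its residue field is algebraically closed, and we denote a uniformizer by $t$. Every DVR is dominated by a strict one. Let $\cX$ be a family of nodal curves over a strict DVR $R$. Each smooth point of the special fiber lies on a section, so each line bundle on the special fiber extends to $\cX$. The completed local ring of $\cX$ at a node $e$ of the special fiber is
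\[
R[[u,w]]/(uw)\qquad\text{or}\qquad R[[u,w]]/(uw-t^{\ell_e})\quad\text{with }\ell_e\geq1.
\]
In the first case we say that $e$ \textbf{persists}. If no node persists, we call $\ell=(\ell_e)_{e\in E}$ the \textbf{thickness} of $\cX$.

By a \textbf{sheaf} on a nodal curve we mean a torsion-free coherent sheaf of rank~$1$, and families of sheaves are flat over the base. We write $\NF(F)$ for the set of nodes where $F$ is not locally free. The sheaf $F$ is \textbf{simple} if and only if $\Gamma\setminus\NF(F)$ is connected. Its \textbf{multidegree} $\underline{\deg}(F)\in\Z^V$ is the multidegree of its pullback to the normalization, modulo torsion. Its degree $\chi(F)-\chi(\cO_X)$ equals $|\NF(F)|$ plus the sum of the entries of $\underline{\deg}(F)$.

\subsection{Types and assignments}
We identify the vertices with the standard basis of $\Z^V$. For a spanning subgraph $G$, let $S^d_\Gamma(G)$ be the set of $D\in\Z^V$ whose entries add up to $d-|E\setminus G|$. A \textbf{type} is a pair $(G,D)$ with $D\in S^d_\Gamma(G)$. A sheaf $F$ of degree $d$ has the type
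\[
\type(F):=(\Gamma\setminus\NF(F),\ \underline{\deg}(F)).
\]
We give the set of types the partial order generated by
\[
(G,D)<(G\cup\{e\},D+v)\qquad\text{for $e\notin G$ and $v$ an endpoint of $e$.}
\]

\begin{definition}
An \textbf{assignment} on $\Gamma$ is a set $\sigma$ of types $(G,D)$ with $G$ connected. We put $\sigma(G):=\{D:(G,D)\in\sigma\}$. We say that $\sigma$ is \textbf{saturated} if $\gamma\in\sigma$ and $\gamma\leq\gamma'$ imply $\gamma'\in\sigma$.
\end{definition}

\section{Fine compactified Jacobians and stability assignments}

In this section we recall from \cite{PT} the two sides of the bijection, and we list the general facts that we take for granted.

For a family of nodal curves $\cX/S$, let $\Simp^d(\cX/S)$ be the moduli space of simple sheaves of degree $d$ on its fibers.

\begin{definition}
A degree $d$ \textbf{fine compactified Jacobian} of $X$ is an open subspace $\fcj\subseteq\Simp^d(X)$ that is proper over $K$ and geometrically connected (in particular, nonempty). It is \textbf{smoothable} if, for some regular smoothing $\cX/\Delta$, it is the special fiber of an open subspace of $\Simp^d(\cX/\Delta)$ that is proper over $\Delta$.
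\end{definition}

Orient each edge $e$, from $e^-$ to $e^+$, and define $\partial\colon\R^E\to\R^V$ by $\partial e=e^+-e^-$. For a connected spanning subgraph $G$ and for $\ell\in\Z_{>0}^E$, define $\delta_{G,\ell}\colon\R^V\to\R^E$ by
\[
(\delta_{G,\ell}\,a)_e:=\begin{cases}\bigl(a(e^+)-a(e^-)\bigr)/\ell_e&\text{if }e\in G,\\ 0&\text{if }e\notin G.\end{cases}
\]
We abbreviate this to $\delta_\ell$ when $G=\Gamma$, and to $\delta_G$ when all $\ell_e$ equal $1$. The \textbf{twister group} $\Tw(G):=\partial\delta_G(\Z^V)$ is the image of the Laplacian of $G$. It acts on $S^d_\Gamma(G)$ by translation, with $c(G)$ orbits by Kirchhoff's theorem.

\begin{definition} \label{def:stab}
A degree $d$ \textbf{stability assignment} on $\Gamma$ is a saturated assignment $\sigma$ such that, for every connected spanning subgraph $G$, each orbit of $\Tw(G)$ in $S^d_\Gamma(G)$ contains exactly one element of $\sigma(G)$.
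\end{definition}

A stability assignment satisfies $|\sigma(G)|=c(G)$, so it is finite.

\begin{definition} \label{def:maps}
An \textbf{assignment for $X$} is an assignment $\sigma$ on $\Gamma$ that is invariant under $\operatorname{Aut}(\overline K/K)$. We let $\fcj_\sigma\subseteq\Simp^d(X)$ be the locus of sheaves whose type is in $\sigma$. Conversely, for an open subspace $\fcj\subseteq\Simp^d(X)$, we let $\sigma_{\fcj}$ be the set of types of its $\overline K$-points.
\end{definition}

\begin{remark}
The invariance is vacuous when $K$ is algebraically closed. In general it is necessary, because $\sigma_{\fcj}$ is always invariant. In \cite{PT} it is part of the compatibility condition for families (see Section~\ref{sec:families}), from which the case of one curve is deduced.
\end{remark}

We shall use the following standard facts.

\begin{enumerate}[(F1)]
\item The algebraic space $\Simp^d(\cX/S)$ is quasi-separated and locally of finite type over $S$, and it commutes with base change. Its points with values in a strict DVR over $S$, or in the fraction field of one, are isomorphism classes of families of sheaves. For a smooth curve it equals $\Pic^d$, which is proper and geometrically connected. See \cite{AK,esteves}.

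\item Let $K$ be algebraically closed. Every sheaf $F$ is the pushforward of a line bundle from the partial normalization of $X$ at $\NF(F)$. Hence two sheaves with the same set $\NF$ differ by tensoring with a line bundle. The sheaves of a given type $(G,D)$, with $G$ connected, form a single orbit of the generalized Jacobian of $X$. This orbit is locally closed in $\Simp^d(X)$ and of finite type, and we call it a \textbf{stratum}. See \cite{OS,MV}.

\item Every nodal curve over $K$ has a regular smoothing over $K[[t]]$. This follows from the deformation theory in \cite[\S1]{DM}.

\item Let $Y$ be a quasi-separated algebraic space of finite type over $S$, and let $U\subseteq Y$ be open and dense. Then $Y$ is proper over $S$ if and only if, for every strict DVR $R$ over $S$, every $S$-morphism $\Spec(\Frac R)\to U$ extends uniquely to an $S$-morphism $\Spec R\to Y$. This is the refined valuative criterion \cite[Tag~0H1Z]{stacks}, after the usual enlargement of the test ring.
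\end{enumerate}

\section{Combinatorial preparation: cubes and cycles} \label{sec:cubes}

This section contains the core of the proof, Theorem~\ref{thm:comb}. It involves only the graph $\Gamma$.

\subsection{The complex of types}
Let $H:=\Z^E\cap\ker\partial$ be the lattice of cycles of $\Gamma$, and let $H_\R:=\ker\partial$. Fix $D_0\in S^d_\Gamma(\Gamma)$. To each $x\in\R^E$ we attach the type
\begin{equation} \label{eq:tau}
\tau(x):=\Bigl(\{e: x_e\in\Z\},\ \ D_0+\sum_{e\in E}\bigl(\lfloor x_e\rfloor\, e^++\lfloor -x_e\rfloor\, e^-\bigr)\Bigr).
\end{equation}

The space $\R^E$ is partitioned into \textbf{cubes}, by which we mean products of points $\{m\}$ and open intervals $(m,m+1)$ with $m\in\Z$. The function $\tau$ is constant on each cube. Translation by $z\in\Z^E$ changes the type $(G,D)$ into $(G,D+\partial z)$. Since $\Gamma$ is connected, $\partial(\Z^E)$ consists of all integer vectors with sum zero. Hence $\tau$ induces a bijection from $H$-orbits of cubes to types. In other words, $\R^E/H$ is a CW complex with one cell, of dimension $|E\setminus G|$, for each type $(G,D)$.

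Moving a nonintegral coordinate $x_e$ to the lower (resp.\ upper) end of its interval adds $e$ to $G$ and adds $e^-$ (resp.\ $e^+$) to $D$. So the closure of the cell $\gamma$ is the union of the cells $\gamma'\geq\gamma$.

For the rest of this section, $\sigma$ is a finite saturated assignment and
\[
\Sigma:=\tau^{-1}(\sigma)\subseteq\R^E .
\]
Then $\Sigma/H$ is a finite subcomplex of $\R^E/H$ of dimension at most $b$. Its $b$-cells are the elements $(T,D)\in\sigma$ with $T$ a spanning tree.

\begin{definition}
For $\ell\in\Z_{>0}^E$, put $\Lambda_\ell:=\prod_e\ell_e^{-1}\Z\subseteq\R^E$. We say that $\sigma$ is \textbf{$\ell$-transversal} if every coset of $\delta_\ell(\Z^V)$ in $\Lambda_\ell$ contains exactly one point of $\Sigma$.
\end{definition}

We shall see that this is the valuative criterion for a smoothing of thickness $\ell$.

\begin{theorem} \label{thm:comb}
For a finite saturated assignment $\sigma$, the following are equivalent:
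\begin{enumerate}[(a)]
\item $\sigma$ is a stability assignment;
\item $\sigma$ is $\ell$-transversal for every $\ell$;
\item there exists $\ell$ such that $\sigma$ is $n\ell$-transversal for every $n\geq1$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $\Gamma$ have two vertices joined by two edges, oriented in the same direction. Then $H=\Z\cdot(1,-1)$. For a stability assignment, $\Sigma$ is an integral translate of the staircase through $\dots,(0,1),(0,0),(1,0),(1,-1),\dots$. The cosets in (b) lie on lines of slope $\ell_1/\ell_2$, and every line of positive slope crosses the staircase exactly once.
\end{example}

\subsection{Essential assignments}
From now on, homology has coefficients in $\Z/2$.

\begin{definition}
We say that $\sigma$ is \textbf{essential} if the map $H_b(\Sigma/H)\to H_b(\R^E/H)$ is nonzero.
\end{definition}

\begin{lemma} \label{lem:essential}
Every stability assignment is essential.
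\end{lemma}

\begin{proof}
Each spanning tree $T$ carries exactly one $b$-cell $(T,D_T)\in\sigma$. Let $\zeta$ be the sum of these cells. We first show that $\zeta$ is a cellular cycle.

Its boundary consists of cells $(G,D)$ such that $G$ has a unique circuit. Fix such a $G$, and let $v_1,e_1,v_2,\dots,v_r,e_r,v_{r+1}=v_1$ be its circuit. The spanning trees of $G$ are the graphs $T_i=G\setminus\{e_i\}$. So the terms of the boundary that involve $G$ are
\[
\sum_{i=1}^r(G,A_i)+\sum_{i=1}^r(G,B_i),\qquad A_i:=D_{T_i}+v_i,\quad B_i:=D_{T_i}+v_{i+1}.
\]
All $A_i$ and $B_i$ lie in $\sigma(G)$, since $\sigma$ is saturated. For $i<j$, the vector
\[
(B_i-B_j)-(A_i-A_j)=(v_{i+1}-v_i)+(v_j-v_{j+1})
\]
is a nonzero element of $\Tw(G)$: it is $\partial\delta_G$ of the characteristic function of the component of $G\setminus\{e_i,e_j\}$ that contains $v_j$. If $A_i=A_j$, then $B_i$ and $B_j$ would be distinct elements of $\sigma(G)$ in the same orbit, which is impossible. Hence the $A_i$ are pairwise distinct, and by symmetry so are the $B_i$. As $|\sigma(G)|=c(G)=r$, each of the two lists enumerates $\sigma(G)$, and the two sums cancel.

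Now fix a spanning tree $T$, and consider the coordinate projection from $\R^E/H$ to the $b$-torus $(\R/\Z)^{E\setminus T}$. It maps the cell $(T,D_T)$ homeomorphically onto the top cell. It maps every other cell of $\zeta$ into the $(b-1)$-skeleton, because every other spanning tree has an edge outside $T$. So $\zeta$ maps to the fundamental class of the torus, and its class in $H_b(\R^E/H)$ is nonzero.
\end{proof}

\begin{lemma} \label{lem:cover}
Let $\sigma$ be essential, let $G$ be a connected spanning subgraph, and let $\ell\in\Z_{>0}^E$. Suppose that $y\in\R^E$ satisfies $\ell_ey_e\in\Z$ for $e\in G$ and $y_e\notin\Z$ for $e\notin G$. Then $y+\delta_{G,\ell}(\Z^V)$ meets $\Sigma$.
\end{lemma}

\begin{proof}
Put $W:=\delta_{G,\ell}(\R^V)$. If $\partial\delta_{G,\ell}\,a=0$, then taking the scalar product with $a$ gives $\sum_{e\in G}(a(e^+)-a(e^-))^2/\ell_e=0$, so $a$ is constant. Hence $W\cap H_\R=0$ and $\dim W=|V|-1$, that is, $\R^E=H_\R\oplus W$.

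The projection $\R^E/H\to H_\R/H$ along $W$ is a homotopy equivalence, so its restriction to $\Sigma/H$ is nonzero on $H_b$. A $b$-torus with a point removed has $H_b=0$, so this restriction is surjective. Therefore $x:=y+\delta_{G,\ell}\,a$ lies in $\Sigma$ for some $a\in\R^V$.

The edges $e$ with $x_e\in\Z$ form a connected spanning subgraph, and they all belong to $G$. Along each of them, $a(e^+)-a(e^-)=\ell_ex_e-\ell_ey_e$ is an integer. So $a$ becomes integral after subtracting a constant.
\end{proof}

\subsection{Counting representatives}
The group $H$ acts freely on $\Sigma\cap\Lambda_\ell$. It also acts freely on $\Lambda_\ell/\delta_\ell(\Z^V)$, because $H\cap\delta_\ell(\R^V)=0$. Hence $\sigma$ is $\ell$-transversal if and only if the map of orbit sets
\[
q_\ell\colon(\Sigma\cap\Lambda_\ell)/H\longrightarrow\Lambda_\ell/\bigl(H+\delta_\ell(\Z^V)\bigr)
\]
is bijective. The next lemma is a form of Kirchhoff's theorem.

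\begin{lemma} \label{lem:count}
The source and the target of $q_\ell$ have respectively
\[
\sum_G|\sigma(G)|\prod_{e\notin G}(\ell_e-1)\qquad\text{and}\qquad\sum_Gc(G)\prod_{e\notin G}(\ell_e-1)
\]
elements, where $G$ runs over the connected spanning subgraphs of $\Gamma$.
\end{lemma}

\begin{proof}
A cube of type $(G,D)$ contains $\prod_{e\notin G}(\ell_e-1)$ points of $\Lambda_\ell$. This gives the first number.

We have $\Z^E/\delta_\Gamma(\Z^V)=H^1(\Gamma,\Z)=\operatorname{Hom}(H,\Z)$. So the pairing $\sum_e\ell_ex_ez_e$ identifies $\Lambda_\ell/\delta_\ell(\Z^V)$ with $\operatorname{Hom}(H,\Z)$, and the order of the target is the Gram determinant of this pairing on $H$. For a set $T$ of $|V|-1$ edges, the projection $H\to\Z^{E\setminus T}$ is an isomorphism if $T$ is a spanning tree, and it has a kernel otherwise. By the Cauchy--Binet formula, the Gram determinant is the following sum over spanning trees:
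\[
\sum_T\prod_{e\notin T}\ell_e=\sum_T\sum_{G\supseteq T}\prod_{e\notin G}(\ell_e-1)=\sum_Gc(G)\prod_{e\notin G}(\ell_e-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
Assume (a). By Lemma~\ref{lem:essential} and by Lemma~\ref{lem:cover} with $G=\Gamma$, the map $q_\ell$ is surjective. By Lemma~\ref{lem:count}, its source and target have the same cardinality. This proves (b), and (b) clearly implies (c).

Assume (c), and put $W:=\delta_\ell(\R^V)$. We have $\Q^E=\bigcup_n\Lambda_{n\ell}$ and $W\cap\Q^E=\bigcup_n\delta_{n\ell}(\Z^V)$, and both unions are directed by divisibility. So every rational point of $\R^E$ is congruent modulo $W$ to exactly one rational point of $\Sigma$. We claim that the projection $\pi\colon\Sigma\to H_\R$ along $W$ is bijective.

It is surjective because the image of $\Sigma/H$ in $H_\R/H$ is compact and contains all rational points. For injectivity, let $Q$ and $Q'$ be the closures of two cubes of $\Sigma$. The set $\{(x,x')\in Q\times Q':x-x'\in W\}$ is a rational polytope. Its vertices are rational, so they lie on the diagonal, and then so does the whole polytope.

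Thus $\pi$ induces a homeomorphism from the compact space $\Sigma/H$ to the torus $H_\R/H$. This homeomorphism factors through $\R^E/H$, so $\sigma$ is essential.

Let $(G,D)$ be a type with $G$ connected, and choose $y$ with $\tau(y)=(G,D)$. Lemma~\ref{lem:cover}, with all lengths equal to $1$, gives $a\in\Z^V$ with $y+\delta_Ga\in\Sigma$. This means that $D+\partial\delta_Ga\in\sigma(G)$. So $\sigma(G)$ meets each of the $c(G)$ orbits of $\Tw(G)$, and $|\sigma(G)|\geq c(G)$. Finally, apply Lemma~\ref{lem:count} to the bijection $q_{2\ell}$. All the weights $\prod_{e\notin G}(2\ell_e-1)$ are positive, so $|\sigma(G)|=c(G)$ for every $G$. This proves (a).
\end{proof}

\section{From stability assignments to compactified Jacobians}

In this section we translate openness (Lemma~\ref{lem:open}) and properness (Proposition~\ref{prop:proper}) into the language of Section~\ref{sec:cubes}. Both translations work in the two directions, and we use them again in the next section.

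\subsection{Openness}

\begin{lemma} \label{lem:open}
Let $\sigma$ be an assignment for $X$. If $\fcj_\sigma$ is open in $\Simp^d(X)$, then $\sigma$ is saturated. If $\sigma$ is finite and saturated, then $\fcj_\sigma$ is open and of finite type.
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. Let $F$ have type $(G,D)\in\sigma$, and let $v$ be an endpoint of an edge $e\notin G$. Write $F=\mu_*F'$, where $\mu$ is the partial normalization at $e$. Let $p$ and $q$ be the preimages of $e$, with $p$ on the component $v$. Trivialize the fibers of $F'(p)$ at $p$ and $q$, and let $F_\lambda\subset\mu_*(F'(p))$ be the kernel of $s\mapsto s(p)-\lambda s(q)$. These sheaves form a family over the affine line. We have $F_0=F$, and $F_\lambda$ has type $(G\cup\{e\},D+v)$ for $\lambda\neq0$. This proves the first claim.

If $\sigma$ is finite, then $\fcj_\sigma$ is constructible and quasi-compact by (F2). It remains to see that it is stable under generization when $\sigma$ is saturated. So let $R$ be a strict DVR over $K$, and let $\cF$ be a family of sheaves on $X_R$ whose generic fiber has type $(G,D)$. We show that its special fiber $\cF_0$ has type at most $(G,D)$.

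Let $\nu\colon\cY\to X_R$ be the normalization. As $\cY$ is a regular surface, $M:=(\nu^*\cF)^{\vee\vee}$ is a line bundle, and its multidegree is $D$. The map $\cF\to\nu_*M$ is an isomorphism away from the nodes. So it is injective on both fibers, and its cokernel is flat over $R$. By comparison with the generic fiber, $\cF_0\subseteq\nu_*M_0$ has colength $1$ at each node in $G$ and colength $0$ elsewhere.

At a node $e\in G$ with preimages $p$ and $q$, the subsheaf $\cF_0$ is thus cut out by a nonzero linear form on $M_0|_p\oplus M_0|_q$. If this form is nonzero on both summands, then $\cF_0$ is locally free at $e$ and generates $M_0$ at $p$ and $q$. Otherwise $\cF_0$ equals $\nu_*(M_0(-p))$ or $\nu_*(M_0(-q))$ near $e$. So $\type(\cF_0)$ is obtained from $(G,D)$ by deleting some edges and subtracting one endpoint for each of them.
\end{proof}

\subsection{Limits of line bundles}

The next lemma explains Formula~\eqref{eq:tau}.

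\begin{lemma} \label{lem:limits}
Let $\cX$ be a smoothing of $X$ of thickness $\ell$ over a strict DVR. For every line bundle $L$ of degree $d$ on $\cX_\eta$, there is a coset $C$ of $\delta_\ell(\Z^V)$ in $\Lambda_\ell$ and a bijection
\[
C\longrightarrow\{\text{families of sheaves on $\cX$ with generic fiber $L$}\}/\cong
\]
that sends $y$ to a family whose special fiber has type $\tau(y)$. Every coset arises in this way from some $L$.
\end{lemma}

\begin{proof}
The surface $\cX$ is normal. A coherent extension of $L$ is flat with torsion-free special fiber if and only if it has depth $2$ at the closed points, that is, if and only if it is reflexive. Let $Z$ be the closure in $\cX$ of a divisor of $L$. The reflexive extensions of $L$ are the sheaves
\[
\cF^a:=\cO_\cX\Bigl(Z-\sum_va(v)X_v\Bigr),\qquad a\in\Z^V.
\]
A rational function whose divisor is supported on $X$ lies in $\Frac R$. Hence $\cF^a\cong\cF^{a'}$ if and only if $a-a'$ is constant, that is, if and only if $\delta_\ell a=\delta_\ell a'$.

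We compute the type of the special fiber of $\cF^a$. Modulo torsion, its pullback to the normalization of $X_v$ is the fractional ideal generated by the functions $(t^{-a(v)}f)|_{X_v}$, for local sections $f$ of $\cF^a$. Away from the nodes, this fractional ideal does not depend on $a$.

At a node $e$, the completed local ring is $A=R[[u,w]]/(uw-t^{\ell_e})$. Let $P^+=\{w=t=0\}$ and $P^-=\{u=t=0\}$ be the branches, labelled so that $P^\pm$ lies on $X_{e^\pm}$. We have
\begin{equation} \label{eq:monomial}
\dv(u^it^j)=jP^++(\ell_ei+j)P^-\qquad(i,j\in\Z).
\end{equation}
The class group of this $A_{\ell_e-1}$ singularity is cyclic of order $\ell_e$, generated by $P^-$ (see \cite{lipman}). So on $\Spec A$ we can write $Z=\dv(h)+c_eP^-$ with $c_e\in\Z$. Multiplication by $h$ identifies $\cF^a\otimes A$ with
\[
I:=\{g\in\Frac A:\dv(g)\geq\alpha P^++\beta P^-\},\qquad\alpha:=a(e^+),\quad\beta:=a(e^-)-c_e.
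\]
This is the module of an invariant divisor on a toric surface, so it is generated by the monomials $u^it^j$ with $j\geq\alpha$ and $\ell_ei+j\geq\beta$. Put
\[
y_e:=(\alpha-\beta)/\ell_e=c_e/\ell_e+(\delta_\ell a)_e .
\]

By Nakayama's lemma, $I$ is free if and only if one monomial generates it. By \eqref{eq:monomial}, this happens if and only if $y_e\in\Z$. The restriction of $t^{-\alpha}I$ to $P^+$ is generated by the $u^i$ with $i\geq-y_e$, so it allows a pole of order $\lfloor y_e\rfloor$. By symmetry, the restriction of $t^{-\beta}I$ to $P^-$ allows a pole of order $\lfloor-y_e\rfloor$. Undoing the multiplication by $h$ shifts these two numbers by the orders of $h|_{P^+}$ and $(t^{c_e}h)|_{P^-}$, which do not depend on $a$.

The type of the special fiber of $\cF^a$ is therefore given by Formula~\eqref{eq:tau} at the point $y$, except that $D_0$ is replaced by some $D_1\in\Z^V$ independent of $a$. By flatness, the entries of $D_1$ add up to $\deg L=d$. So $D_1-D_0=\partial z$ for some $z\in\Z^E$, and the type is $\tau(y+z)$. This proves the first claim, with $C=(c_e/\ell_e)_e+z+\delta_\ell(\Z^V)$.

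Now let $x\in\Lambda_\ell$. For $0<j<\ell_e$, the section $u=t^j$, $w=t^{\ell_e-j}$ through $e$ is the divisor $\dv(u-t^j)-jP^-$. Taking for $Z$ a sum of such sections, we can prescribe every $c_e$ modulo $\ell_e$. After multiplying each $h$ by a power of $u$, we get $c_e=\ell_ex_e$ for all $e$. By adding to $Z$ multiples of sections through smooth points of $X$, we can also arrange that $D_1=D_0$. Then $\cO(Z)|_{\cX_\eta}$ has degree $d$, and its coset contains $x$.
\end{proof}

To apply (F4) we also need to know that every sheaf is a limit of line bundles. We allow persisting nodes here, in view of Section~\ref{sec:families}.

\begin{lemma} \label{lem:extend}
Let $\cX$ be a family of nodal curves over a strict DVR, and let $F$ be a sheaf on the special fiber. After adjoining a square root of $t$, the sheaf $F$ extends to a family whose generic fiber fails to be locally free exactly at the nodes of $\NF(F)$ that persist.
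\end{lemma}

\begin{proof}
After the base change, $\ell_e\geq2$ for each node $e$ that does not persist, so the section $u=t$, $w=t^{\ell_e-1}$ passes through it. Let $\mu\colon\cX'\to\cX$ separate the branches along the persisting nodes of $\NF(F)$. Let $\mathcal I\subseteq\cO_{\cX'}$ be the ideal of the sections just described through the other nodes of $\NF(F)$. Then $\mu_*\mathcal I$ is a family of sheaves whose generic fiber is as required, and whose special fiber fails to be locally free exactly at $\NF(F)$. By (F2), this special fiber differs from $F$ by a line bundle, and that line bundle extends to $\cX$.
\end{proof}

\subsection{Properness}

\begin{proposition} \label{prop:proper}
Let $\cX/\Delta$ be any smoothing of $X$, and let $\sigma$ be a finite saturated assignment for $X$. Then $\fcjs_\sigma:=\Pic^d(\cX_\eta)\cup\fcj_\sigma$ is open in $\Simp^d(\cX/\Delta)$. It is proper over $\Delta$ if and only if $\sigma$ is a stability assignment.
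\end{proposition}

\begin{proof}
By Lemma~\ref{lem:open}, the complement of $\fcjs_\sigma$ is closed in the special fiber, so $\fcjs_\sigma$ is open. It is of finite type by the same lemma. Its generic fiber is proper, and it is dense by Lemma~\ref{lem:extend}.

By (F4), properness of $\fcjs_\sigma$ thus amounts to the following condition, for each strict DVR $R$ that dominates the local ring of $\Delta$: every line bundle of degree $d$ on the generic fiber of $\cX_R$ has exactly one extension whose special fiber has type in $\sigma$. By Lemma~\ref{lem:limits}, this condition says that $\sigma$ is $\ell$-transversal, where $\ell$ is the thickness of $\cX_R$.

Hence Condition (b) of Theorem~\ref{thm:comb} implies properness. Conversely, properness implies Condition (c), because replacing $R$ with $R[t^{1/n}]$ replaces $\ell$ with $n\ell$.
\end{proof}

\begin{corollary} \label{cor:forward}
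If $\sigma$ is a stability assignment for $X$, then $\fcj_\sigma$ is a smoothable fine compactified Jacobian, and $\sigma_{\fcj_\sigma}=\sigma$.
\end{corollary}

\begin{proof}
Choose a regular smoothing, by (F3). By Proposition~\ref{prop:proper}, $\fcj_\sigma$ is the special fiber of the open and $\Delta$-proper subspace $\fcjs_\sigma$. The generic fiber of $\fcjs_\sigma$ is dense and geometrically connected, so $\fcj_\sigma$ is geometrically connected by Zariski's connectedness theorem. The equality holds because all strata are nonempty.
\end{proof}

\section{From compactified Jacobians to stability assignments}

To complete the proof of Theorem~\ref{mainthm}, it remains to see that a fine compactified Jacobian is a union of strata. We argue as in \cite[Section~7]{PT}.

\begin{lemma} \label{lem:strata}
Let $\fcj\subseteq\Simp^d(X)$ be open and proper over $K$, and put $\sigma:=\sigma_{\fcj}$. Then $\fcj=\fcj_\sigma$, and $\sigma$ is finite and saturated.
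\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. Let $P$ be the generalized Jacobian of $X$, let $F\in\fcj(K)$, and let $N_0\in P(K)$. By (F2), the first claim follows if we show that $N_0\otimes F\in\fcj$.

The set $U$ of points of $P$ that translate $F$ into $\fcj$ is open and nonempty, hence dense. Choose a DVR $R$ over $K$ and a morphism $N\colon\Spec R\to P$ that sends the generic point into $U$ and the closed point to $N_0$. As $\fcj$ is proper, some $\varphi\colon\Spec R\to\fcj$ agrees with $N\otimes F$ at the generic point. Then $N^{-1}\otimes\varphi$ sends the generic point to the closed point $F$ of $\Simp^d(X)$. By continuity, it sends the closed point to $F$ too. Hence $N_0\otimes F=\varphi(0)\in\fcj$.

Lemma~\ref{lem:open} now shows that $\sigma$ is saturated. The strata of line bundles are open and disjoint, and $\fcj$ is Noetherian, so $\sigma(\Gamma)$ is finite. By saturation, a translate of each $\sigma(G)$ is contained in $\sigma(\Gamma)$. So $\sigma$ is finite.
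\end{proof}

\begin{corollary} \label{cor:backward}
If $\fcj$ is a smoothable fine compactified Jacobian of $X$, then $\sigma:=\sigma_{\fcj}$ is a stability assignment for $X$, and $\fcj=\fcj_\sigma$.
\end{corollary}

\begin{proof}
Let $\fcjs\subseteq\Simp^d(\cX/\Delta)$ be open and $\Delta$-proper with special fiber $\fcj$. Its generic fiber is open and closed in $\Pic^d(\cX_\eta)$, and it is nonempty by Lemma~\ref{lem:extend}. So it equals $\Pic^d(\cX_\eta)$. By Lemma~\ref{lem:strata}, $\sigma$ is finite and saturated, and $\fcjs=\fcjs_\sigma$. Now apply Proposition~\ref{prop:proper}.
\end{proof}

This completes the proof of Theorem~\ref{mainthm}.

\section{The case of families} \label{sec:families}

In this section we deduce the relative form of the classification \cite[Section~7]{PT}. No further combinatorics is needed.

Let $\cX/S$ be a family of nodal curves, and let $\Gamma_s$ be the dual graph of the fiber at a geometric point $s$. An \'etale specialization $s'\rightsquigarrow s$ is a lift of $s'$ to the strict henselization of $S$ at $s$. It induces a morphism $f\colon\Gamma_s\to\Gamma_{s'}$, which contracts the edges whose nodes are smoothed. For a type $(G,D)$ on $\Gamma_s$, put $f_*(G,D):=(f(G),D')$, where
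\[
D'(v'):=\sum_{f(v)=v'}D(v)+\#\{e\notin G: f\text{ contracts $e$ to }v'\}.
\]

\begin{definition}
A \textbf{family of stability assignments} $\sigma=(\sigma_s)$ consists of a stability assignment on each $\Gamma_s$, such that $f_*(\sigma_s)\subseteq\sigma_{s'}$ for every \'etale specialization. We let $\fcjs_\sigma\subseteq\Simp^d(\cX/S)$ be the locus whose fiber at $s$ is $\fcj_{\sigma_s}$.
\end{definition}

When $f$ is an isomorphism, the inclusion is an equality, since both sides have the same finite cardinality. In particular $\sigma$ is compatible with field extensions and automorphisms, so $\fcjs_\sigma$ is well defined. Every specialization in a Noetherian scheme is realized by a strict DVR. Applying this to strict henselizations, we see that, up to field extensions, the morphisms $f$ above are those that come from strict DVRs over $S$.

\begin{lemma} \label{lem:family}
Let $\cF$ be a family of sheaves on a family of nodal curves $\cX$ over a strict DVR, and let $f$ be the induced morphism of dual graphs. Then $\type(\cF_\eta)=f_*\gamma$ for some $\gamma\geq\type(\cF_0)$. For the families of Lemma~\ref{lem:extend}, one can take $\gamma=\type(\cF_0)$.
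\end{lemma}

\begin{proof}
Let $\nu\colon\cY\to\cX$ separate the branches along all persisting nodes. The connected components $\cY_{v'}$ of $\cY$ are smoothings, indexed by the vertices $v'$ of the generic dual graph. The reflexive sheaf $M:=(\nu^*\cF)^{\vee\vee}$ is a family of sheaves on each of them, and it is invertible above the persisting nodes. The map $\cF\to\nu_*M$ is an isomorphism away from these nodes, because $\cF$ is already reflexive there.

Let $G'$ be the set of persisting nodes at which $\cF_\eta$ is locally free. As in the proof of Lemma~\ref{lem:open}, the subsheaf $\cF_0\subseteq\nu_*M_0$ has colength $1$ at each node of $G'$ and colength $0$ elsewhere. The local analysis in that proof gives
\[
\type(\cF_0)\leq\gamma:=\bigl((\Gamma\setminus\NF(\cF_0))\cup G',\ \underline{\deg}(M_0)\bigr),
\]
with equality if $G'$ is disjoint from $\NF(\cF_0)$. Finally, $M$ has the same degree on the two fibers of each $\cY_{v'}$. This says that $f_*\gamma=\type(\cF_\eta)$.
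\end{proof}

\begin{theorem} \label{thm:families}
Let $S$ be an irreducible Noetherian scheme or Deligne--Mumford stack, and let $\cX/S$ be a family of nodal curves with smooth generic fiber. Then $\sigma\mapsto\fcjs_\sigma$ is a bijection from the families of stability assignments to the nonempty open subspaces of $\Simp^d(\cX/S)$ that are proper over $S$.
\end{theorem}

\begin{proof}
The open locus $U\subseteq\Simp^d(\cX/S)$ of line bundles on smooth fibers is dense, by Lemma~\ref{lem:extend}.

Let $\sigma$ be a family of stability assignments. Openness and properness of $\fcjs_\sigma$ can be checked on an \'etale chart, so for this step we assume that $S$ is a scheme. By Noetherian induction, $S$ is covered by the images of finitely many irreducible $S$-schemes of finite type over which the dual graph is constant, with trivial monodromy. On each of them $\sigma_s$ is constant. So $\fcjs_\sigma$ is the union of the images of finitely many spaces of finite type, namely relative Picard spaces of fixed multidegree of partial normalizations. Hence it is constructible and quasi-compact. It is stable under generization by Lemma~\ref{lem:family}, so it is open and of finite type.

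We apply (F4) to the dense open subspace $U\subseteq\fcjs_\sigma$. Over each test ring, $\cX$ becomes a smoothing of some fiber $\cX_s$. The required extension exists and is unique, by Lemma~\ref{lem:limits} and by Theorem~\ref{thm:comb} applied to $\sigma_s$. So $\fcjs_\sigma$ is proper. It determines $\sigma$, because all strata are nonempty.

Conversely, let $\fcjs$ be nonempty, open and proper over $S$. As in Corollary~\ref{cor:backward}, it contains the whole generic fiber. Let $\sigma_s$ be the assignment associated with its fiber at $s$. Pull back to a strict DVR that realizes the specialization from the generic point of $S$ to $s$. Then Lemma~\ref{lem:strata} and Proposition~\ref{prop:proper} show that the fiber is $\fcj_{\sigma_s}$ and that $\sigma_s$ is a stability assignment.

Finally, let $f$ come from $s'\rightsquigarrow s$, and let $\gamma\in\sigma_s$. By Lemmas~\ref{lem:extend} and~\ref{lem:family}, a sheaf of type $\gamma$ is a limit of sheaves of type $f_*\gamma$. Since $\fcjs$ is open, $f_*\gamma\in\sigma_{s'}$. So $\sigma=(\sigma_s)$ is a family of stability assignments, and $\fcjs=\fcjs_\sigma$.
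\end{proof}

\section{Final remarks}

Proposition~\ref{prop:proper} holds for every smoothing, regular or not. It therefore recovers the fact (\cite{PT}, \cite[Theorem~D]{viviani}) that a fine compactified Jacobian which extends over one smoothing extends over all of them.

Our proof bypasses V-stability conditions, so it does not recover Viviani's further description of $\fcj_\sigma$ by inequalities on subcurves. Nor have we revisited the application of Theorem~\ref{thm:families} to $\overline{\mathcal M}_g$ in \cite[Section~9]{PT}.

For compactified Jacobians that are not fine, types with disconnected $G$ occur, and the complex $\Sigma/H$ can have dimension greater than $b$. It would be interesting to know whether the classification in \cite{FPV2} also has a homological proof.

\end{document}
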